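\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Shift and quench protocols reveal all many-body excitations and
de-excitations of bosons in a double well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N\ge2$ one-dimensional bosons with contact interaction of strength
$\lambda$ in the trap $x^2/2+b\,e^{-cx^2}$. In simulations of ten bosons,
Theisen and Streltsov found several many-body excitations and de-excitations
in the motion that follows a shift or a quench of this trap. We prove that,
for almost every $(b,c,\lambda)$ and every $N$, these two protocols reveal
every transition that parity allows. After a shift, the mean position contains
every line between states of opposite parity, and the local density contains
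all lines. After a quench, the position variance contains every line between
gerade states. No two lines coincide. In the quench, excitations are exactly of
first order in its strength and de-excitations exactly of second order. We also
show that switching the trap between two positions prepares any state to any
accuracy. The proof carries arbitrary many-body states through avoided
crossings until they become single particle-hole excitations.
\end{abstract}

\maketitle

\section{Introduction}

Collective oscillations are a standard source of information on trapped Bose
gases~\cite{Pethick}. One disturbs the trap, records an observable, and reads
energy differences from its Fourier spectrum. At the mean-field level the
frequencies follow from the Bogoliubov--de Gennes equations, which describe
excitations with one hole and one particle ($1h$--$1p$). The exact spectrum also
contains states in which several bosons are excited. They can be computed with
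the multiconfigurational time-dependent Hartree method for bosons
(MCTDHB)~\cite{Alon08} and its linear-response theory~\cite{Grond13}; see the
review~\cite{Review}.

Theisen and Streltsov~\cite{TS} asked whether simple protocols reach these
states. They propagated ten bosons, using two orbitals, after a sudden shift or
frequency quench of a harmonic trap with a Gaussian barrier. A few many-body
excitations appeared in the signals. The many-particle position variance,
proposed as a probe of correlations in Ref.~\cite{Klaiman15}, also showed
\emph{de-excitations}, that is, frequencies connecting two excited states.
Other lines were not seen, and it remained undecided whether they are weak or
absent. The selective population of a chosen state was posed as a further goal.

Lines can be absent for reasons other than parity. This happens at zero
interaction, and at zero barrier, where the center of mass
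separates~\cite{Cosme}. Related questions have been studied in quantum control.
Rationally independent levels and sufficiently many nonzero couplings imply
approximate controllability~\cite{Chambrion}, and these conditions hold for
generic potentials in infinite-dimensional function spaces~\cite{Mason}. Such
results do not apply to a prescribed family with three parameters, in which the
trap acts identically on all particles. For finitely many parameters, Boscain,
Gauthier, Rossi and Sigalotti~\cite{BGRS} proved rational independence almost
everywhere by continuing a hypothetical relation through level crossings. They
assume that all crossings are twofold and conical; see Ref.~\cite{Liang} for a
weaker assumption. We borrow their idea of transporting relations. Their
hypothesis fails here, since the noninteracting gas has crossings of arbitrarily
high multiplicity, and we also need every individual matrix element to be
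nonzero.

In this paper we settle the question for the Hamiltonian of Ref.~\cite{TS}, at
almost all values of its parameters. The result covers all particle numbers and
all levels, and involves no orbital truncation or weak-coupling assumption. The
main new step is a reduction to the one-body problem. When the barrier is turned
into a deep narrow well, two excited bosons can undergo an Auger-like process:
one falls into the well and the other is promoted to a high level. We show that
this process transports any identity among many-body states to states with fewer
excited bosons.

Section~\ref{sec:system} defines the system. Section~\ref{sec:static} treats the
spectrum and the matrix elements, and Sec.~\ref{sec:dynamics} the two protocols
and selective population. Section~\ref{sec:summary} summarizes the results and
their limits. The appendices prove three lemmas.

\section{System and Hamiltonian}\label{sec:system}

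With $\hbar=m=1$, the Hamiltonian of $N\ge2$ bosons is
\begin{equation}\label{eq:H}
H=\sum_{i=1}^N h(x_i)+\lambda W,\qquad
W=\sum_{i<j}\delta(x_i-x_j),\qquad
h=-\tfrac12\partial_x^2+V,\qquad V=ax^2+b\,e^{-cx^2}.
\end{equation}
We choose the unit of length so that $a=1/2$, and allow $b,\lambda\in\mathbb R$
and $c>0$. The trap is a double well for $2bc>1$. Negative $b$ is used in the
proof. Reflection splits the Hilbert space into gerade (even) and ungerade (odd)
sectors.

The operator $H$ is defined by its quadratic form on the space $\mathcal D$ of
symmetric functions for which $\Psi$, $\nabla\Psi$ and $|x|\Psi$ are square
integrable. The barrier and the interaction are infinitesimally form bounded.
Thus $H$ is an analytic family of type~(B) with compact resolvent, and two
standard facts apply (Ref.~\cite{Kato}, Chap.~VII).
\begin{enumerate}
\item[(K1)] Along a real line in $b$ or in $\lambda$, each sector has an
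orthonormal basis of real eigenvectors which, together with the eigenvalues, are
analytic on the whole line.
\item[(K2)] The spectral projection onto an isolated finite group of eigenvalues
is jointly analytic in the parameters.
\end{enumerate}
Analyticity holds in the norm of $\mathcal D$. We write $E_n,\Psi_n$ for the
eigenvalues and real eigenvectors, $\omega_n=E_n-E_0$, and
$O_{mn}=\langle\Psi_m|O|\Psi_n\rangle$. The ground state $\Psi_0$ is always
nondegenerate and positive. We use the operators
\begin{equation}
X=\sum_i x_i,\quad X^2,\quad Q=\sum_i x_i^2,\quad
\rho(x_0)=\sum_i\delta(x_i-x_0),\quad
(T_s\Psi)(x_1,\dots,x_N)=\Psi(x_1+s,\dots,x_N+s).
\end{equation}
Each defines a bounded form on $\mathcal D$.

The levels $\eps_0<\eps_1<\dots$ and orbitals $\phi_j$ of $h$ are analytic in
$(b,c)$, and $\phi_j$ has parity $(-1)^j$. A \emph{configuration} $\mu$ is a list
of occupation numbers $n_j(\mu)$ with sum $N$. Its permanent $\Phi_\mu$ is an
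eigenvector at $\lambda=0$, with energy $E^0_\mu=\sum_jn_j(\mu)\eps_j$. We write
$[\ell]$ for the configuration with $N-1$ bosons in level $0$ and one in level
$\ell$. Thus $[0]$ is the ground configuration, and the other $[\ell]$ are the
$1h$--$1p$ configurations.

\section{Results}

\subsection{Static picture}\label{sec:static}

Fix a detector position $x_0\neq0$ and a shift $s_0\ne0$. Reference~\cite{TS}
uses $x_0=1$ and a shift of $0.1$.

\begin{theorem}\label{th:static}
For Lebesgue-almost every $(b,c,\lambda)$, the following statements hold for all
$N\ge2$.
\begin{enumerate}
\item[(i)] The eigenvalues $E_n$ are nondegenerate and linearly independent over
$\mathbb Q$.
\item[(ii)] $X_{mn}\neq0$ whenever $\Psi_m$ and $\Psi_n$ have opposite parity.
\item[(iii)] $(X^2)_{mn}\ne0$ and $Q_{mn}\ne0$ whenever $m\ne n$ and both states
are gerade.
\item[(iv)] $\rho(x_0)_{mn}\ne0$ for all $m\ne n$.
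\item[(v)] $(T_{s_0})_{m0}\ne0$ for all $m\ne0$.
\end{enumerate}
More precisely, it suffices to exclude countably many $c$, then countably many
$b$ for each remaining $c$, and then countably many $\lambda$ for each remaining
$(b,c)$.
\end{theorem}

Each assertion says that a certain quantity $F$, built from finitely many
distinct eigenstates, is nonzero. In (i), $F=\sum_{i=1}^rk_iE_{m_i}$ with nonzero
integers $k_i$. In (ii)--(v), $F$ is a matrix element and $r=2$. There are
countably many such quantities, counting all $N$.

For a given $F$, consider tuples $\vec\mu=(\mu_1,\dots,\mu_r)$ of distinct
configurations that obey the corresponding restriction: the stated parities in
(ii) and (iii), and $\mu_2=[0]$ in (v). Where the energies $E^0_{\mu_i}$ are
nondegenerate in their sectors, these configurations continue to eigenstates at
small $\lambda$, and
\begin{equation}\label{eq:series}
F(\vec\mu;b,c,\lambda)=\sum_{j\ge0}F_j(\vec\mu;b,c)\,\lambda^j .
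\end{equation}
Call $\vec\mu$ \emph{null} if all $F_j$ vanish identically in $(b,c)$. We shall
show that no null tuple exists. The first lemma lets us work at fixed $c$.

\begin{lemma}\label{lem:regular}
All but countably many $c$ are \emph{regular}, in the following sense.
\begin{enumerate}
\item[(a)] No nontrivial finite integer combination of the $\eps_n(\cdot,c)$
vanishes identically in $b$.
\item[(b)] For every $F$ and every tuple that is not null, some
$F_j(\vec\mu;\cdot,c)$ is defined and nonzero for all but countably many $b$.
\end{enumerate}
\end{lemma}

At a point $(b_0,c)$, let $\mathcal C_i$ be the finite set of configurations with
the same parity and the same energy $E^0$ as $\mu_i$. We call $(b_0,c)$ a
\emph{resonance} for $\vec\mu$ if, at this point,
\begin{enumerate}
\item[(R1)] $n_0(\nu)\ge n_0(\mu_i)$ for all $i$ and all $\nu\in\mathcal C_i$;
\item[(R2)] every $\nu\in\mathcal C_1$ other than $\mu_1$ satisfies
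$n_0(\nu)>n_0(\mu_1)$ and $\partial_b(E^0_\nu-E^0_{\mu_1})>0$;
\item[(R3)] $\langle\Phi_\nu|W|\Phi_{\mu_1}\rangle\ne0$ for at least one
$\nu\in\mathcal C_1$ other than $\mu_1$.
\end{enumerate}
The sets $\mathcal C_i$ may have any size.

\begin{lemma}\label{lem:passage}
If a null tuple has a resonance with $c$ regular, then there is a null tuple for
the same $F$ with a strictly larger value of $\sum_in_0(\mu_i)$.
\end{lemma}

\begin{lemma}\label{lem:resonance}
If $n_0(\mu_1)\le N-2$, then $\vec\mu$ has a resonance with $c$ regular.
\end{lemma}

The lemmas are proved in Appendices~\ref{app:series}--\ref{app:resonance}. Any
member of the tuple can play the role of $\mu_1$ in the last two.

\begin{proof}[Proof of Theorem~\ref{th:static}]
Suppose that some $F$ has a null tuple, and choose one that maximizes
$\sum_in_0(\mu_i)$. By Lemmas~\ref{lem:passage} and~\ref{lem:resonance}, each
member has at most one boson outside level $0$. Hence $\mu_i=[\ell_i]$ with
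distinct $\ell_i$. We show that $F_0\not\equiv0$ for such a tuple, which is a
contradiction.

In case (i), $F_0=\sum_ik_i\big((N-1)\eps_0+\eps_{\ell_i}\big)$ is a nontrivial
integer combination, so Lemma~\ref{lem:regular}(a) applies.

In cases (ii)--(iv), write $\ell=\ell_1$ and $\ell'=\ell_2$, and let
$\langle o\rangle=\int\phi_\ell\,o\,\phi_{\ell'}\,dx$. Up to a factor $1$ or
$\sqrt N$, the coefficient $F_0$ equals $\langle x\rangle$, $\langle x^2\rangle$
or $\phi_\ell(x_0)\phi_{\ell'}(x_0)$, respectively. For $X^2$ the terms $x_ix_j$
with $i\ne j$ do not contribute, because all occupied orbitals are even. Put
$U=e^{-cx^2}$ and $\Omega=\eps_\ell-\eps_{\ell'}$. The double commutators
$[h,[h,x]]=V'$ and $[h,[h,x^2]]=4(V-h)+2xV'$ give
\begin{equation}
(\Omega^2-1)\langle x\rangle=b\,\langle U'\rangle,\qquad
(\Omega^2-4)\langle x^2\rangle=b\,\langle 4U+2xU'\rangle .
\end{equation}
Suppose that $\langle x\rangle\equiv0$, divide by $b$, and let $b\to0$. For the
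oscillator orbitals we obtain $\int x\phi_\ell\phi_{\ell'}e^{-cx^2}dx=0$ for all
$c>0$. This is impossible by uniqueness of the Laplace transform, since
$x\phi_\ell\phi_{\ell'}$ is even and nonzero. If $\langle x^2\rangle\equiv0$, the
same limit gives
$\partial_c\big(c\int\phi_\ell\phi_{\ell'}e^{-cx^2}dx\big)=0$. The bracket tends
to zero as $c\to0$, so it vanishes for all $c$, which is again impossible.

For (iv), let $b\to-\infty$ at fixed $c$. Then $\eps_\ell/|b|\to-1$, so
eventually $V(x)>\eps_\ell$ for all $|x|\ge|x_0|$. A bound state has no node in
this outer forbidden region. The same holds for $\ell'$, and therefore
$\phi_\ell(x_0)\phi_{\ell'}(x_0)\ne0$.

In case (v), take $b=0$. The shifted ground orbital is a coherent state and
overlaps every oscillator orbital, so $F_0\ne0$.

Thus no null tuple exists. Fix a regular $c$. By Lemma~\ref{lem:regular}, for all
but countably many $b$ the noninteracting spectrum is nondegenerate and none of
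the series~\eqref{eq:series} vanishes identically. At such a point, the analytic
branches in $\lambda$ from (K1) are labeled by the configurations and form a
complete eigenbasis for every real $\lambda$. The branch $[0]$ remains the ground
state, since the lowest level is never degenerate. Along these branches each $F$
is a nonzero analytic function on $\mathbb R$, so it has countably many zeros.
Excluding them proves the precise statement.

The exceptional set is a Borel set, because nondegenerate eigenvalues and their
projections are continuous in the parameters. By Fubini's theorem it has measure
zero.
\end{proof}

\subsection{Dynamics}\label{sec:dynamics}

In both protocols the system starts in the ground state of a modified trap and
then evolves under $H$. In the \emph{shift}, the initial trap is $V(x+s)$ and
$\Psi(0)=T_s\Psi_0$. In the \emph{quench}, it has $a=1/2-\eta$ with $\eta<1/2$,
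so that $\Psi(0)$ is the ground state of $H-\eta Q$. The quench preserves parity.
Hence $\langle X\rangle=0$ and $\Var(X)=\langle X^2\rangle$ in that case.

With $a_n=\langle\Psi_n|\Psi(0)\rangle$, any of the observables
$O=X,\,X^2,\,\rho(x_0)$ evolves as
\begin{equation}\label{eq:signal}
\langle O\rangle(t)=\sum_{m,n}A_{mn}\,e^{i(E_m-E_n)t},\qquad
A_{mn}=a_ma_nO_{mn}.
\end{equation}
Since $\Psi(0)\in\mathcal D$, the partial sums over $m,n\le J$ converge uniformly
in $t$. We say that a signal \emph{contains the line} $\omega$ if
\begin{equation}\label{eq:line}
\lim_{T\to\infty}\frac1T\int_0^T\langle O\rangle(t)\,e^{-i\omega t}\,dt\ne0 .
\end{equation}

\subsubsection{Harmonic trap}

The plane $b=0$ is exceptional. There $\ddot X=-X$ holds as an operator equation,
so $X(t)=X\cos t+\dot X\sin t$. For any initial state and any $\lambda$, the mean
position oscillates only at frequency $1$ and the variance only at frequency $2$.
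This is well known, and center-of-mass motion has been used to test the
convergence of MCTDHB~\cite{Cosme}. The three lines at $0.130$, $1.919$ and
$2.050$ reported for the variance in Table~I of Ref.~\cite{TS} therefore reflect
the two-orbital truncation. The exact signal has a single line. A barrier is
necessary for the variance to be informative, and we now show that almost every
barrier is sufficient.

\subsubsection{Double well}

\begin{theorem}\label{th:dynamics}
Let $(b,c,\lambda)$ satisfy Theorem~\ref{th:static}. Then the frequencies
$E_m-E_n$, $m\ne n$, are pairwise distinct. For all but countably many $s$ and
$\eta$:
\begin{enumerate}
\item[(a)] After the shift, $\langle X\rangle$ contains the line $E_m-E_n$ for
every pair of opposite parity, and $\langle\rho(x_0)\rangle$ contains it for
every pair $m\ne n$.
\item[(b)] After the quench, both $\Var(X)$ and $\langle\rho(x_0)\rangle$ contain
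the line $E_m-E_n$ for every pair of distinct gerade states.
\end{enumerate}
For $O=X^2$ or $\rho(x_0)$ and distinct gerade $m,n\ne0$, the quench amplitudes
are
\begin{equation}\label{eq:orders}
A_{n0}=\eta\,\frac{Q_{n0}O_{n0}}{\omega_n}+\mathcal O(\eta^2),\qquad
A_{mn}=\eta^2\,\frac{Q_{m0}Q_{n0}O_{mn}}{\omega_m\omega_n}+\mathcal O(\eta^3),
\end{equation}
and both leading coefficients are nonzero. After the shift, every ungerade
excitation appears in $\langle X\rangle$ at first order in $s$.
\end{theorem}

\begin{proof}
By (i), the equality $E_m-E_n=E_p-E_q$ with $m\ne n$ forces $(m,n)=(p,q)$. The
limit~\eqref{eq:line} at $\omega=E_m-E_n$ is therefore $A_{mn}$. The required
elements $O_{mn}$ are nonzero by (ii)--(iv), so it remains to examine the $a_n$.

The initial Hamiltonians are analytic families in $s\in\mathbb R$ and in
$\eta<1/2$, with nondegenerate ground states. Hence the $a_n$ are analytic. Also
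$a_0>0$, since it is the overlap of two positive functions. For the shift,
$a_n(s_0)\ne0$ by (v). For the quench, first-order perturbation theory gives
$a_n=\eta Q_{n0}/\omega_n+\mathcal O(\eta^2)$ for $n\ne0$, with $Q_{n0}\ne0$ for
gerade $n$ by (iii). Each relevant $a_n$ thus has countably many zeros. This
proves (a), (b) and Eq.~\eqref{eq:orders}.

Finally, $[H,X]=-\sum_i\partial_i$ gives $a_n=-s\,\omega_nX_{n0}+\mathcal O(s^2)$
for $n\neq0$ in the shift. Hence $A_{n0}=-s\,\omega_nX_{n0}^2+\mathcal O(s^2)$
for $O=X$.
\end{proof}

Equation~\eqref{eq:orders} clarifies the status of de-excitations in the linear
regime, which was discussed in Ref.~\cite{TS}. They require no minimal quench
strength, but none of them belongs to linear response.

The theorem also shows that the local density contains every line of the
variance. The advantage of the variance lies in the size of the amplitudes. For
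example, let $\mu$ have two bosons in odd levels $\alpha,\beta$ and the others in
level $0$. The state $0g'$ of Ref.~\cite{TS} has $\alpha=\beta=1$. At $\lambda=0$
we have $\rho(x_0)_{\mu0}=0$, whereas $(X^2)_{\mu0}$ is a nonzero multiple of
$\int\phi_\alpha x\phi_0\,dx\int\phi_\beta x\phi_0\,dx$. This product is nonzero
for almost every $(b,c)$, as shown in the proof of Theorem~\ref{th:static}. At
weak coupling the line is therefore weaker in the density than in the variance by
a factor $\mathcal O(\lambda)$.

\subsubsection{Selective population}

Repeating the shift gives complete approximate control. The proof is the standard
Lie-algebraic argument (compare Refs.~\cite{Lloyd,Chambrion}), whose hypotheses
Theorem~\ref{th:static} supplies.

\begin{theorem}\label{th:control}
Let $(b,c,\lambda)$ satisfy Theorem~\ref{th:static}, and let
$H'=T_{s_0}HT_{s_0}^\dagger$ be the Hamiltonian of the shifted trap. Finite
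products of $e^{-iHt}$ and $e^{-iH't}$ with $t\ge0$ are strongly dense in the
unitary group of the $N$-boson space. In particular, switching between the two
trap positions takes $\Psi_0$ arbitrarily close to any prescribed state.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the strong closure of these products in the unitary group. It
is closed under multiplication. Let $\mathfrak g$ be the set of bounded
anti-Hermitian $A$ with $e^{\theta A}\in\mathcal S$ for all real $\theta$. The
product formulas for sums and commutators show that $\mathfrak g$ is a real Lie
algebra.

By (i) and Kronecker's theorem, any finitely many phases $e^{-iE_nt}$ can
approximate arbitrary prescribed phases for some $t\ge0$. Hence
$iP_n\in\mathfrak g$, where $P_n=|\Psi_n\rangle\langle\Psi_n|$. The same argument
for $H'$ gives $iP'\in\mathfrak g$, where $P'$ projects onto $T_{s_0}\Psi_0$. For
$m\ne n$,
\[
[iP_m,[iP_n,iP']]=i\,a_ma_n
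\big(|\Psi_m\rangle\langle\Psi_n|+|\Psi_n\rangle\langle\Psi_m|\big),
\]
and $a_ma_n\ne0$ by (v). A further commutator with $iP_m$ gives the antisymmetric
combination. Thus $\mathcal S$ contains every unitary that acts on the first $J$
levels and fixes the others, for every $J$. These unitaries are strongly dense.
\end{proof}

\section{Summary}\label{sec:summary}

For contact-interacting bosons in a harmonic trap with a Gaussian barrier, parity
is the only selection rule for the transitions studied here, at almost every
value of the three parameters. The shift and the quench display all allowed
excitations and de-excitations as distinct lines, for every particle number. This
extends the numerical findings of Ref.~\cite{TS} from a few lines to the whole
spectrum. It also shows that their shift protocol, when repeated, can populate
any chosen state.

The results have definite limits. The exceptional set contains the planes $b=0$
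and $\lambda=0$, and we have not determined it. The theorems therefore cover
almost all parameters near a prescribed point, such as one used in
Ref.~\cite{TS}, but do not certify that point itself. They give no quantitative
lower bounds on the amplitudes or on the separation of lines, and no upper bound
on the control time. Such bounds would be needed to decide how many lines a given
experiment can resolve.

\appendix

\section{Perturbation series}\label{app:series}

We first describe a reduction that is also used in Appendix~\ref{app:passage}.
Let $\mathcal C$ be the set of configurations of a given parity and a given
energy at $(b_0,c_0)$. Near $(b_0,c_0,0)$, let $\Pi$ be the analytic projection
from (K2) onto the corresponding group of eigenvalues. The vectors $\Pi\Phi_\nu$,
$\nu\in\mathcal C$, have Gram matrix $S=1+\mathcal O(\lambda^2)$.
Orthonormalizing them with $S^{-1/2}$ gives an analytic real basis of the range
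of $\Pi$. Since
$\langle\Phi_\nu|H\Pi|\Phi_{\nu'}\rangle
=E^0_\nu S_{\nu\nu'}+\lambda\langle\Phi_\nu|W|\Pi\Phi_{\nu'}\rangle$,
the Hamiltonian in this basis is
\begin{equation}\label{eq:M}
M=\operatorname{diag}\big(E^0_\nu(b,c)\big)+\lambda\,\widetilde W(b,c,\lambda),
\qquad
\widetilde W_{\nu\nu'}(b,c,0)=\langle\Phi_\nu|W|\Phi_{\nu'}\rangle ,
\end{equation}
with $\widetilde W$ analytic, real and symmetric.

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
At $b=0$, Gaussian integration gives
\begin{equation}\label{eq:beta}
\partial_b\eps_n=\int\phi_n^2e^{-cx^2}dx
=(1+c)^{-1/2}\,p_n\!\Big(\frac1{1+c}\Big),
\end{equation}
where $p_n$ has rational coefficients and degree exactly $n$. The $p_n$ are
linearly independent, so (a) holds for every transcendental $c$.

For (b), apply Eq.~\eqref{eq:M} to each $\mathcal C_i$. The
Rayleigh--Schr\"odinger coefficients of a finite matrix are polynomials in its
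Taylor coefficients and in the inverse unperturbed energy differences. Hence
every point $(b_0,c_0)$ has a rectangular neighborhood on which $F_j=G/D$. Here
$G$ is analytic, and $D$ is a product of differences $E^0_{\mu_i}-E^0_\nu$ with
$\nu\ne\mu_i$.

Cover the half-plane $c>0$ by countably many such rectangles. If $G\equiv0$ on
one of them, the same holds on each overlapping one, and then on all by
connectedness. So if $F_j\not\equiv0$, then $G\not\equiv0$ on every rectangle. On
a given rectangle, $G(\cdot,c)\equiv0$ for at most countably many $c$. For all
other transcendental $c$, both $G(\cdot,c)$ and $D(\cdot,c)$ have isolated zeros.
Taking the union of the excluded sets over rectangles, tuples and quantities $F$
proves (b).
\end{proof}

\section{Passage through a resonance}\label{app:passage}

\begin{proof}[Proof of Lemma~\ref{lem:passage}]
Keep $c$ fixed, and let $b$ run over $[b_0-d,b_0+d]$. By
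Lemma~\ref{lem:regular}(a), we can take $d$ so small that the energies $E^0_\nu$
within each $\mathcal C_i$ are distinct for $0<|b-b_0|\le d$. Choose
$0<\lambda_1\ll d$ so that the perturbation series converge for
$|\lambda|<\lambda_1$ on the two end intervals $d/2\le|b-b_0|\le d$. There the
eigenvalues of the matrices~\eqref{eq:M} are nondegenerate and carry
configuration labels.

\emph{Transport of the relation.} Fix $\lambda\in(0,\lambda_1)$. Start from the
eigenstates labeled $\vec\mu$ on the left end interval, and continue them
analytically in $b$ by (K1). They remain orthonormal. On the right end interval
they carry distinct labels $\mu_i'\in\mathcal C_i$. Parities are unchanged, and a
member equal to $[0]$ stays $[0]$ by (R1). Thus $\vec\mu'$ is an allowed tuple
for $F$.

Since $\vec\mu$ is null, $F$ vanishes on the left end interval. By analyticity it
vanishes on the right one as well. There are finitely many possible $\vec\mu'$,
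so one of them occurs for uncountably many $\lambda$. For this tuple all
$F_j(\vec\mu';b,c)$ vanish on the right end interval. As $c$ is regular,
$\vec\mu'$ is null. By (R1) and (R2), it remains only to prove $\mu_1'\ne\mu_1$.

\emph{The label changes.} For the group $\mathcal C_1$, list $\mu_1$ first and
write
\[
M-M_{\mu_1\mu_1}=\begin{pmatrix}0&\lambda w^T\\ \lambda w&A\end{pmatrix}.
\]
By (R2) and (R3) there are constants $C,\kappa>0$, independent of small $d$, such
that throughout the interval
\[
\|A\|\le Cd,\qquad \partial_bA\ge\kappa,\qquad |w|\ge\kappa,\qquad
|\partial_bw|\le C .
\]
Let $\xi(b)$ be the eigenvalue of this matrix on the branch that starts from
$\mu_1$, and let $(v_0,v)$ be its normalized eigenvector.

At $b_0-d$ the matrix $A$ is negative definite and $\xi$ is the largest
eigenvalue. Since $\lambda w\ne0$, we have $\xi(b_0-d)>0$. If $\mu_1'=\mu_1$,
then $\xi$ is the smallest eigenvalue at $b_0+d$, and $\xi(b_0+d)<0$.

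At any zero of $\xi$, the eigenvalue equation gives $\lambda v_0w+Av=0$. Hence
$v\ne0$ and $\lambda|v_0|\le Cd\,|v|/\kappa$. The Hellmann--Feynman formula then
yields
\[
\xi'=v^T(\partial_bA)\,v+2\lambda v_0\,(\partial_bw)^Tv
\ge\Big(\kappa-\frac{2C^2d}{\kappa}\Big)|v|^2>0
\]
for small $d$. Thus $\xi$ can cross zero only upward, and cannot pass from a
positive to a negative value. Therefore $\mu_1'\ne\mu_1$.
\end{proof}

\section{Existence of a resonance}\label{app:resonance}

Here we prove Lemma~\ref{lem:resonance}. Let $\mu_1$ have two bosons in levels
$\alpha,\beta\ge1$, possibly equal. Let $L_0$ be the highest level occupied in
the tuple, and put $L=N(L_0+1)$. Set $b=-g\sqrt{c/\pi}$, so that the barrier
becomes $-g\delta_c$ with $\delta_c=\sqrt{c/\pi}\,e^{-cx^2}$. For $g>0$ we have
$\eps_n\le n+\frac12$. The bosons outside level $0$ in any $\mu_i$ then have
total energy less than $L$.

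\subsection{The narrow well}

For $u,v\in H^1(\mathbb R)$,
\[
\Big|\int\delta_c\,uv\,dx-u(0)v(0)\Big|\le Cc^{-1/4}\|u\|_{H^1}\|v\|_{H^1}.
\]
As $c\to\infty$, each level and each orbital (in $H^1$) therefore converges,
locally uniformly in $g$, to that of
$-\frac12\partial_x^2+\frac12x^2-g\delta(x)$. Denote the limiting levels by
$\eps_n^\infty(g)$.

The odd levels are $n+\frac12$. The even orbitals satisfy
$\phi'(0^+)=-g\phi(0)$, and their energies solve~\cite{Busch}
\[
g=2\,\Gamma\big(\tfrac34-\tfrac E2\big)\big/\Gamma\big(\tfrac14-\tfrac E2\big).
\]
The right side has simple poles at $E=\frac32,\frac72,\dots$. It decreases from
$+\infty$ to $-\infty$ below the first pole and between consecutive poles.
Consequently $\eps_n^\infty>n-\frac12$ for $n\ge1$. For even $n\ge2$, the level
$\eps^\infty_n$ is analytic in $1/g$ at $1/g=0^+$, and its continuation to
negative $1/g$ is $\eps^\infty_{n-2}$.

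Dropping the harmonic term gives a lower bound on the ground level, and the trial
function $e^{-g|x|}$ gives an upper bound:
\[
-\tfrac12g^2\le\eps_0^\infty\le-\tfrac12g^2+\tfrac1{4}g^{-2}.
\]
Since $\eps_0^\infty$ is concave, $\phi_0(0)^2=-d\eps_0^\infty/dg\to\infty$ as
$g\to\infty$. For fixed $n\ge1$, $\phi_n(0)^2=-d\eps_n^\infty/dg$ stays bounded.

\subsection{Accidental degeneracies}

Let $\mathcal F$ be the finite set of functions
$f(g,c)=\sum_{n=1}^Lk_n\eps_n$ with integers $|k_n|\le N$, not all zero. We claim
that there is a sequence of regular values $c_k\to\infty$ along which every
$f\in\mathcal F$, after division by a suitable positive number, converges locally
uniformly in $g$ to a function with no zeros at large $g$.

Suppose first that $f$ involves an even level. Then $f$ converges to
$f^\infty=\sum k_n\eps_n^\infty$, which is analytic in $1/g$ at $0$. It suffices
to show that $f^\infty\not\equiv0$. Otherwise
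$\sum_{n\ \rm even}k_n\eps_n^\infty$ is constant. Continuing through $1/g=0$
gives the same identity with every index lowered by two, first for large negative
$g$ and then for all $g$. Repeat this until the lowest index is $0$. As
$g\to+\infty$, that term diverges while the others stay bounded, which is a
contradiction.

Suppose next that $f$ involves only odd levels. An odd function obeys
$|u(x)|^2\le|x|\,\|u'\|^2$, and so $\int\delta_c|u|^2\le Cc^{-1/2}\|u'\|^2$. By
analytic perturbation theory, $f$ is analytic and bounded, uniformly in $c$, on a
complex disk $|g|\le\kappa\sqrt c$, with $\kappa>0$ depending only on $L$.
Cauchy's estimate gives
\[
f=\sum_{j\ge0}f_j(c)\,g^j,\qquad |f_j(c)|\le C(\kappa\sqrt c\,)^{-j}.
\]
By Eq.~\eqref{eq:beta}, $f_1(c)$ is $\sqrt{c/(1+c)}$ times a nonzero polynomial
in $1/(1+c)$ of degree at most $L$. Hence
$m(c)=\max_{j\le2L}|f_j(c)|\ge C^{-1}c^{-L}$ for large $c$. The terms with $j>2L$
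sum to $\mathcal O(c^{-L-1/2})$ on bounded sets of $g$. Any sequence
$c\to\infty$ therefore has a subsequence along which $f/m(c)$ converges to a
nonzero polynomial. Starting from a sequence of regular values and doing this for
each such $f$ proves the claim.

\subsection{The coupling}

In this subsection $c=\infty$, and we omit the superscript. Take a large $\ell$
with the parity of $\alpha+\beta$. The analytic function
$\eps_\alpha+\eps_\beta-\eps_0-\eps_\ell$ is negative at $g=0$ and tends to
$+\infty$ as $g\to\infty$. It therefore changes sign at some $g_\ell$. Since
$\eps_\ell>\ell-\frac12$, we have $g_\ell\to\infty$ as $\ell\to\infty$. We show
that, at $g=g_\ell$ and for all large $\ell$,
\begin{equation}\label{eq:I}
\int_0^\infty P\tilde P\,dx\ne0,\qquad
P=\phi_\alpha\phi_\beta,\quad\tilde P=\phi_0\phi_\ell .
\end{equation}

Put $y=gx$, and normalize the orbitals by $(\phi,\partial_y\phi)=(0,1)$ at
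$y=0^+$ if odd, and by $(1,-1)$ if even. They solve
$\partial_y^2\phi=(y^2/g^4-2\eps/g^2)\phi$. The quantity $2\eps/g^2$ tends to
$-1$, $1$ and $0$ for the levels $0$, $\ell$ and $\alpha,\beta$, respectively.
Thus, locally in $C^1$ on $y\ge0$,
\[
\phi_0\to e^{-y},\qquad
\phi_\ell\to\begin{cases}\sin y&\text{(odd)}\\ \cos y-\sin y&\text{(even)}\end{cases}
\qquad
\phi_\alpha,\phi_\beta\to\begin{cases}y&\text{(odd)}\\ 1-y&\text{(even).}\end{cases}
\]

Dominated convergence applies to the integrals below. Indeed, the equation for
$\phi_0$ gives $0<\phi_0\le e^{-y/2}$ for large $g$. For the other three
orbitals, $(\partial_y\phi)^2+(2\eps/g^2-y^2/g^4)\phi^2$ is nonincreasing. This
bounds $|\partial_y\phi|$ uniformly in the classically allowed region, and beyond
the turning point $|\partial_y\phi|$ decreases. We shall use
\begin{equation}\label{eq:moments}
\int_0^\infty y^je^{-y}\sin y\,dy=\tfrac12,\ \tfrac12,\ \tfrac12,\qquad
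\int_0^\infty y^je^{-y}(\cos y-\sin y)\,dy=0,\ -\tfrac12,\ -1
\qquad(j=0,1,2).
\end{equation}

If $\alpha$ and $\beta$ are both odd, the rescaled integral~\eqref{eq:I} tends to
$-1$, and we are done. In the other two cases it tends to zero, and we need an
exact identity. Put
\[
E=\eps_\alpha+\eps_\beta=\eps_0+\eps_\ell,\quad
\Delta=\eps_\alpha-\eps_\beta,\quad\tilde\Delta=\eps_0-\eps_\ell,\quad
\mathcal LP=P'''-4(x^2-E)P'-4xP,
\]
where primes denote $x$-derivatives. For $x>0$, the one-body equations give
\[
P''=2(x^2-E)P+2\phi_\alpha'\phi_\beta',\qquad
\mathcal LP=2\Delta\,(\phi_\alpha'\phi_\beta-\phi_\alpha\phi_\beta'),\qquad
(\mathcal LP)'=-4\Delta^2P,
\]
and likewise for $\tilde P$ with $\tilde\Delta$. Multiply the last equation by
$\tilde P$, subtract its counterpart multiplied by $P$, and integrate by parts.
The result is
\begin{equation}\label{eq:green}
(\tilde\Delta^2-\Delta^2)\int_0^\infty P\tilde P\,dx
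=\frac B4-\int_0^\infty(P+2xP')\,\tilde P\,dx,\qquad
B=\big[P\mathcal L\tilde P-\tilde P\mathcal LP+\tilde P'P''-P'\tilde P''\big]_{x=0^+}.
\end{equation}

If $\alpha$ and $\beta$ are even, then at $0^+$ we have $\mathcal LP=0$,
$P'=-2gP$ and $P''=2(g^2-E)P$. The same holds for $\tilde P$, so $B=0$. The
rescaled integral on the right of Eq.~\eqref{eq:green} tends to
\[
\int_0^\infty(1-6y+5y^2)\,e^{-y}(\cos y-\sin y)\,dy=-2 .
\]
If $\alpha$ and $\beta$ have opposite parity, then at $0^+$ we have $P=0$ and
$P''=-2gP'$. The same holds for $\tilde P$, so again $B=0$. The rescaled integral
tends to
\[
\int_0^\infty(3y-5y^2)\,e^{-y}\sin y\,dy=-1 .
\]
In both cases the right side of Eq.~\eqref{eq:green} is nonzero for large $\ell$.
This proves Eq.~\eqref{eq:I}.

\subsection{Choice of parameters}

Fix the sequence $c_k$ constructed above. Choose $\ell>L_0$ so large that, in the
limit problem at $g_\ell$, Eq.~\eqref{eq:I} holds, none of the limit functions of
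$\mathcal F$ vanishes, $\eps_0^\infty<-L$, and
$\phi_0(0)^2>N\max_{1\le n\le L_0}\phi_n(0)^2$.

Because of the sign change at $g_\ell$, the equation
$\eps_\alpha+\eps_\beta=\eps_0+\eps_\ell$ has solutions $(g_k,c_k)$ with
$g_k\to g_\ell$. At such a point, for large $k$,
\begin{gather*}
\eps_0<-L,\qquad \eps_1>0,\qquad \eps_{L+1}>L,\qquad
f\ne0\ \text{ for all } f\in\mathcal F,\\
\partial_b\eps_0>N\max_{1\le n\le L_0}\partial_b\eps_n,\qquad
\int\phi_0\phi_\ell\phi_\alpha\phi_\beta\,dx\ne0 .
\end{gather*}
We check that this point is a resonance.

If $n_0(\nu)<n_0(\mu_i)$, then $E^0_\nu-E^0_{\mu_i}>|\eps_0|-L>0$. This gives
(R1).

Suppose that $\nu\in\mathcal C_1$, $\nu\ne\mu_1$, has $n_0(\nu)=n_0(\mu_1)$. Its
excited bosons have positive energies with sum less than $L$, so they occupy
levels up to $L$. Then $E^0_\nu-E^0_{\mu_1}$ is a function in $\mathcal F$ that
vanishes at our point, which is excluded. Hence every other
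$\nu\in\mathcal C_1$ has $n_0(\nu)>n_0(\mu_1)$. Since all $\partial_b\eps_n$ are
positive,
\[
\partial_b(E^0_\nu-E^0_{\mu_1})\ge
\partial_b\eps_0-N\max_{1\le n\le L_0}\partial_b\eps_n>0 .
\]
This gives (R2).

Finally, let $\nu$ arise from $\mu_1$ by moving two bosons from $\alpha,\beta$ to
$0,\ell$. Then $\nu\in\mathcal C_1$, and
$\langle\Phi_\nu|W|\Phi_{\mu_1}\rangle$ is a positive multiple of
$\int\phi_0\phi_\ell\phi_\alpha\phi_\beta\,dx$. This gives (R3) and completes the
proof of Lemma~\ref{lem:resonance}.\qed

\end{document}
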